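# An elementary proof of the decay of correlations on Abelian covers of isometric extensions of Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, based on Fourier analysis in $L^2$, of the expansion of correlations obtained by Cekić, Lefeuvre and Muñoz-Thon for isometric extensions of volume-preserving Anosov flows on Abelian covers. We also show that the leading coefficient is non-zero exactly when the flow has no drift, a condition missing from the original statement.

## 1. Introduction

### 1.1. Anosov flows on Abelian covers

Consider a smooth Anosov flow $(\varphi_t)$, with generator $X$, on a closed connected manifold $M_0$, leaving invariant a smooth probability measure $\mathrm{vol}$. Write $\alpha$ for the continuous $1$-form that equals $1$ on $X$ and vanishes on the stable and unstable bundles. Its differential $d\alpha$ is taken in the sense of distributions.

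Let $M\to M_0$ be the $\mathbb Z^d$-cover defined by a surjection $\rho:\pi_1(M_0)\to\mathbb Z^d$. Lifted objects keep their names. Choose a smooth closed $\mathbb R^d$-valued $1$-form $\omega$ on $M_0$ with periods $\int_\gamma\omega=\rho(\gamma)$, and set
$$V=\omega(X),\qquad S_t=\int_0^tV\circ\varphi_r\,dr,\qquad b=\int_{M_0}V\,d\mathrm{vol}.$$
Thus $S_t$ is the displacement in the cover and $b$ is the *drift*. The weighted Sobolev spaces $B^{s,r}$ are defined in §2.1.

**Theorem 1.1.** *Suppose that $d\alpha\neq0$, and put $\vartheta=5(51\dim M_0)^2$. There are $\kappa\ge0$ and bilinear forms $(C_j)_{j\ge1}$ such that, for $f,g\in C_c^\infty(M)$, $N\ge1$ and $t\ge1$,*
$$t^{d/2}\int_M f\circ\varphi_{-t}\cdot g\,d\mathrm{vol}=\kappa\int_Mf\int_Mg+\sum_{j=1}^{N-1}t^{-j}C_j(f,g)+R_N(t,f,g).$$
*For every $s>0$,*
$$|C_j(f,g)|\le C\|f\|_{B^{s,2j}}\|g\|_{B^{s,2j}},$$
$$|R_N(t,f,g)|\le Ct^{-N}\big(\|f\|_{B^{\vartheta N,0}}\|g\|_{B^{\vartheta N,0}}+\|f\|_{B^{s,2N}}\|g\|_{B^{s,2N}}\big).$$
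*The matrix $\Sigma=\lim_{t\to\infty}t^{-1}\mathrm{Cov}(S_t)$ is positive definite. If $b=0$, then $\kappa=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}$. If $b\ne0$, then $\kappa$ and all the $C_j$ vanish.*

### 1.2. Isometric extensions

Now let $p:P_0\to M_0$ be a principal bundle with compact connected structure group $G$. Let $(\psi_t)$ be a smooth lift of $(\varphi_t)$ commuting with $G$, with generator still denoted by $X$. It preserves the probability measure $\nu$ given locally by $\mathrm{vol}\times\mathrm{Haar}$. Let $P\to M$ be the pullback bundle, and let $f^G$ denote the average of a function $f$ over the $G$-fibres.

The strong stable and unstable bundles $E^s,E^u$ of $(\psi_t)$ define a continuous $G$-invariant connection $\mathbb H=\mathbb RX\oplus E^s\oplus E^u$, the *dynamical connection*. The closure of its holonomy group is the *transitivity group* $H$. Write $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$, and let $\Theta=(\Theta_1,\dots,\Theta_a)$ be the $\mathfrak z$-component of the connection form. The central curvatures are the distributional $2$-forms $F_j$ on $M_0$ with $p^*F_j=d\Theta_j$.

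**Theorem 1.2.** *Suppose that $H=G$ and that $d\alpha,F_1,\dots,F_a$ are linearly independent. Put $\vartheta=5(51\dim P_0)^2$. With $\kappa$ and $C_j$ as in Theorem 1.1, for $f,g\in C^\infty_c(P)$, $N\ge1$ and $t\ge1$,*
$$t^{d/2}\int_P f\circ\psi_{-t}\cdot g\,d\nu=\kappa\int_Pf\int_Pg+\sum_{j=1}^{N-1}t^{-j}C_j(f^G,g^G)+R_N(t,f,g),$$
*where, for every $s>0$,*
$$|R_N(t,f,g)|\le Ct^{-N}\big(\|f\|_{B^{\vartheta N,0}}\|g\|_{B^{\vartheta N,0}}+\|f^G\|_{B^{s,2N}}\|g^G\|_{B^{s,2N}}\big).$$
*Both theorems remain valid for all $f,g$ for which the norms in the remainder are finite.*

Theorem 1.1 is the case $G=\{1\}$. For disconnected $G$, see Remark 4.3.

### 1.3. The drift

These are Theorems 1.1 and 1.2 of [CLM], with the weight $2N+d+1$ lowered to $2N$ and with one substantial correction. In [CLM], $\kappa>0$ is asserted without assuming $b=0$, and this is false.

Indeed, suspend a hyperbolic automorphism of the $2$-torus under a smooth roof function that has different averages on two periodic orbits. Here $H_1(M_0,\mathbb R)=\mathbb R$. If $d\alpha$ were zero, the period $\int_\gamma\alpha$ of a closed orbit would be proportional to its number of returns, which it is not. So $d\alpha\ne0$. Yet on the infinite cyclic cover every compact set is eventually moved off itself, and correlations vanish for large $t$. The oversight is in [CLM, Lemma 4.4], where a maximum argument is applied to a complex-valued function. For contact flows, hence for geodesic and frame flows, $b=0$ by Stokes' formula.

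There are two minor changes as well. We take $t\ge1$, since $t^{-j}$ is unbounded near $0$, and our $\kappa$ includes the factor $(2\pi)^{-d}$ from Parseval's formula.

### 1.4. Related results

The proof in [CLM] uses anisotropic Sobolev spaces, meromorphic continuation of resolvents, radial estimates, perturbation of resonances, and the Borel–Weil calculus and high frequency analysis of [CL]. None of these is needed here. Our only dynamical inputs are the two classical facts stated in §2.3. In exchange, our $\vartheta$ is large and we learn nothing about resonances.

The argument has three parts.

1. Mass that the flow carries to high frequencies never returns. One may therefore discard high frequencies at regular intervals without affecting correlations.
2. There are no smooth quasimodes, so some mass is discarded in every interval.
3. Near the trivial character of $\mathbb Z^d$, the truncated evolution contracts areas rather than lengths. This makes a $2\times2$ determinant of correlations negligible, and reduces the leading term to a scalar differential equation.

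Several ingredients are borrowed. Integration by parts along absolutely continuous foliations is used in [HK, FKS, We]. Replacing the dynamics by a truncated or noisy version goes back at least to [Ch, LSV], and the link between dissipation and the absence of regular eigenfunctions to [FNW, CKRZ]. The passage from a quasimode estimate to a loss of mass is the Plancherel argument of [BZ]. Proposition 4.1 is an elementary form of the quasimode arguments of [D1, D2, CL, CLM], and Lemma 4.2 is the Solovay–Kitaev theorem [DN]. The final Fourier inversion is the usual one for local limit theorems [GH].

For geodesic flows the expansion is due to Dolgopyat, Nándori and Pène [DNP]. Dong and Qiao [DQ] recently obtained Edgeworth expansions for algebraic systems, treating small characters by cumulants instead of a perturbed eigenvalue. On compact manifolds, rapid mixing of extensions is studied in [CL, PZ], and Wu [Wu] proves exponential mixing of ergodic frame flows.

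### 1.5. Organization of the article

Section 2 fixes notation and §3 shows that high frequencies do not return. In §4 we exclude quasimodes and derive two estimates on twisted correlations. The theorems are proved in §5.

## 2. Abelian covers and isometric extensions

We assume the hypotheses of Theorem 1.2 throughout. Put $D=\dim P_0\ge3$ and $\mathbb T=[-\pi,\pi]^d$, and fix a $G$-invariant metric on $P_0$. Unmarked norms and inner products are those of $L^2(\nu)$. Constants may depend on orders of differentiation and of decay, but not on $\theta\in\mathbb T$, times, cutoff parameters or functions.

### 2.1. Functional spaces

Write the deck action as $x\mapsto x+\mathbf n$. Fix a relatively compact open set $\Omega\subset M$ with smooth boundary that projects onto $M_0$. The space $B^{s,r}$ is the completion of $C_c^\infty$ for the norm
$$\|f\|_{B^{s,r}}=\sum_{\mathbf n\in\mathbb Z^d}\langle\mathbf n\rangle^r\|f\|_{H^s(\Omega+\mathbf n)}.$$
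On $P$ we use the preimage of $\Omega$. Since $s>0$ is arbitrary in the theorems, the convention for fractional $s$ is immaterial.

### 2.2. Floquet theory

Let $h:M\to\mathbb R^d$ be a primitive of $\omega$, so that $h(x+\mathbf n)=h(x)+\mathbf n$. For $f\in C_c^\infty(P)$, the periodization $f_\theta=\sum_{\mathbf n}(e^{-i\theta\cdot h}f)(\cdot+\mathbf n)$ is a function on $P_0$. On $\Omega+\mathbf n$ we have $h=O(\langle\mathbf n\rangle)$, and the derivatives of $h$ are bounded. Hence
$$\|\partial_\theta^jf_\theta\|_{H^s}\le C\|f\|_{B^{s,j}}.\tag{2.1}$$

On $L^2(P_0)$, consider the unitary group
$$U_tu=U_t^\theta u=e^{i\theta\cdot S_t}\,u\circ\psi_t,$$
with generator $X_\theta=X+i\theta\cdot V$. We have $(f\circ\psi_t)_\theta=U_t^\theta f_\theta$, so Parseval's formula for Fourier series gives
$$\langle f\circ\psi_t,g\rangle_{L^2(P)}=(2\pi)^{-d}\int_{\mathbb T}\langle U_t^\theta f_\theta,g_\theta\rangle\,d\theta.\tag{2.2}$$
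Since $dS_t=\psi_t^*\omega-\omega$, the operator $d_\theta=d+i\theta\cdot\omega$ satisfies
$$d_\theta U_tu=e^{i\theta\cdot S_t}\,\psi_t^*d_\theta u.\tag{2.3}$$

### 2.3. Invariant foliations

The flow $(\psi_t)$ is partially hyperbolic on $P_0$, with centre $\mathbb RX\oplus\ker dp$. We use the following facts, and their analogues for $E^u$.

**(F1)** [HPS] The bundle $E^s$ is tangent to an invariant foliation whose leaves are smooth and vary continuously in the $C^\infty$ topology.

**(F2)** [BP, PS] In a foliation box, the conditional measures of $\nu$ on the stable plaques have densities $\varrho$ with respect to the Riemannian volume of the plaques, and
$$\frac{\varrho(y)}{\varrho(x)}=\prod_{n\ge0}\frac{\mathrm{Jac}^s(\psi_ny)}{\mathrm{Jac}^s(\psi_nx)},\qquad \mathrm{Jac}^s=|\det d\psi_1|_{E^s}|.$$

Let $\nabla_s$ and $\nabla_u$ denote covariant differentiation along the leaves. By (F1), uniform contraction and the chain rule, there is $\delta>0$ such that, for $j\ge1$ and $t\ge0$,
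$$|\nabla_s^j(u\circ\psi_t)|\le Ce^{-\delta t}\sum_{i=1}^j|\nabla_s^iu|\circ\psi_t.\tag{2.4}$$
In particular, $\nabla_s^j\log\varrho$ and $\nabla_s^jS_t$ are bounded for each $j\ge1$, uniformly in $t\ge0$.

## 3. Preliminaries on Fourier analysis

Let $\mathcal Z$ consist of $X$ and the vertical vector fields generated by a basis of $\mathfrak g$. Together with $E^s$ and $E^u$, these fields span $TP_0$.

Cover $P_0$ by finitely many charts in which $\nu$ is Lebesgue measure, each contained in a stable and an unstable foliation box. By continuity, we can take the charts so small that for every $\xi\in\mathbb R^D$ one of the quantities
$$\big|\xi|_{E^s}\big|,\qquad\big|\xi|_{E^u}\big|,\qquad|\xi(Z)|\quad(Z\in\mathcal Z)\tag{3.1}$$
is at least $c|\xi|$ on the whole chart.

Choose real smooth functions $\chi_l$ supported in these charts with $\sum\chi_l^2=1$. With $\mathcal F$ the unitary Fourier transform in each chart, set, for $R\ge1$,
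$$J_Ru=\sum_l\chi_l\,\mathcal F^{-1}\mathbf 1_{|\xi|\le R}\,\mathcal F(\chi_lu).$$
Then $0\le J_R\le1$, and we put $K_R=J_R^{1/2}$. We have $\|K_Ru\|^2=\langle J_Ru,u\rangle\le CR^{2k}\|u\|_{H^{-k}}^2$. Duality gives the first of the following bounds, and the second is immediate:
$$\|K_Ru\|_{H^k}+\|J_Ru\|_{H^k}\le CR^k\|u\|,\qquad\|(1-J_R)u\|\le CR^{-s}\|u\|_{H^s}.\tag{3.2}$$

**Lemma 3.1 (High frequencies do not return).** *For integers $k\ge D$, times $t,t'\ge0$ and smooth $u,v$,*
$$|\langle U_{t'}(1-J_R)U_tu,v\rangle|\le CR^{D/2-k}\big(\|u\|\,\|v\|_{H^k}+e^{-\delta t}\|u\|_{H^k}\|v\|\big).$$

*Proof.* Put $u_+=U_tu$ and $v_-=U_{-t'}v$, and define
$$n_+=\sum_{j\le k}\|\nabla_s^ju_+\|,\qquad n_-=\sum_{j\le k}\Big(\|\nabla_u^jv_-\|+\sum_{Z\in\mathcal Z}\|Z^jv_-\|\Big).$$
By (2.4) and Leibniz' rule, $n_+\le C(\|u\|+e^{-\delta t}\|u\|_{H^k})$. Likewise $n_-\le C\|v\|_{H^k}$. For the terms involving $Z$, use that $Z$ commutes with the flow and that $ZS_r$ is either $0$ or $V\circ\psi_r-V$.

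Fix a chart and a frequency $\xi$. Suppose the first quantity in (3.1) is at least $c|\xi|$. Then on every stable plaque the phase $x\cdot\xi$ has gradient at least $c|\xi|$. Disintegrate $\nu$ by (F2) and integrate by parts $k$ times on each plaque. Since $|\nabla_s^j\varrho|\le C\varrho$, we get
$$|\mathcal F(\chi_lu_+)(\xi)|\le C|\xi|^{-k}n_+.$$
In the other cases, integration by parts along unstable plaques or along $Z$ gives $|\mathcal F(\chi_lv_-)(\xi)|\le C|\xi|^{-k}n_-$. By Cauchy–Schwarz and Plancherel,
$$|\langle(1-J_R)u_+,v_-\rangle|\le\sum_l\int_{|\xi|>R}|\mathcal F(\chi_lu_+)|\,|\mathcal F(\chi_lv_-)|\,d\xi\le CR^{D/2-k}\big(n_+\|v\|+\|u\|\,n_-\big).\qquad\square$$

## 4. High frequency estimates

### 4.1. Absence of smooth quasimodes

**Proposition 4.1.** *Let $R$ be large enough and $v\in C^\infty(P_0)$. Suppose either that $\theta\in\mathbb T$ and $|\theta|\ge1/R$, or that $\theta=0$ and $\int v\,d\nu=0$. Then, for all $\sigma\in\mathbb R$,*
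$$\|v\|\le R^{8D}\big(\|(X_\theta-i\sigma)v\|+\|(1-J_R)v\|\big).$$

We need one lemma. Recall that $G'=[G,G]$ is compact, connected and semisimple, and that $G/G'$ is a torus with Lie algebra $\mathfrak z$. Give $G$ a bi-invariant metric.

**Lemma 4.2.** *Every dense subgroup of $G'$ contains a finite set $\mathcal A$ such that, for all $\varepsilon<1/2$, the words in $\mathcal A$ of length at most $C|\log\varepsilon|^C$ are $\varepsilon$-dense in $G'$.*

*Proof.* The Lie algebra of $G'$ has a basis of the form $[Y_i,Y_i']$, $1\le i\le r$. Let $\mathcal A$ be a symmetric $\varepsilon_0$-dense set, with $\varepsilon_0$ small.

Suppose that words of length at most $\ell$ are $\varepsilon$-dense, where $\varepsilon\le\varepsilon_0$. Any $g\in G'$ is such a word times $\exp(\sum y_iy_i'[Y_i,Y_i'])$, with $y_i,y_i'=O(\varepsilon^{1/2})$. Choose words $g_i=\exp(y_iY_i+O(\varepsilon))$ and $g_i'=\exp(y_i'Y_i'+O(\varepsilon))$ of length at most $\ell$. By the Campbell–Hausdorff formula,
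$$\prod_ig_ig_i'g_i^{-1}g_i'^{-1}=\exp\Big(\sum_iy_iy_i'[Y_i,Y_i']+O(\varepsilon^{3/2})\Big).$$
So words of length at most $(4r+1)\ell$ are $\varepsilon^{4/3}$-dense. Iterate. $\square$

*Proof of Proposition 4.1.* Suppose the inequality fails for some $v$ with $\|v\|=1$. Put $w=J_Rv$, so that $\|v-w\|\le R^{-8D}$.

*Step 1. The function $w$ is almost parallel.* Pairing $(X_\theta-i\sigma)v$ with $w$ and using $\|X_\theta w\|\le CR$ gives $|\sigma|\le CR$. Hence $r=(X_\theta-i\sigma)w$ satisfies
$$\|r\|_{H^{-1}}\le CR^{1-8D},\qquad\|r\|_{H^{2D+1}}\le CR^{2D+2}.$$
Interpolating and using $H^D\subset C^1$, we find $\|r\|_{C^1}\le CR^{-2D}$. Also $\|w\|_{C^1}\le CR^D$.

Apply $d_\theta$ to Duhamel's formula
$$w=e^{-i\sigma t}U_tw-\int_0^te^{-i\sigma t'}U_{t'}r\,dt'.$$
Evaluate on $Y\in E^s$, use (2.3) and let $t\to+\infty$. This gives $|d_\theta w(Y)|\le CR^{-2D}|Y|$. The same holds on $E^u$, by letting $t\to-\infty$. Finally $d_\theta w(X)=i\sigma w+r$. With $\beta=\sigma\alpha-\theta\cdot\omega$, we conclude that
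$$|(dw-i\beta w)(Y)|\le CR^{-2D}|Y|,\qquad Y\in\mathbb H.\tag{4.1}$$
Thus, if a horizontal path $\gamma$ joins $q$ to $q'$,
$$|w(q')-e^{i\int_\gamma\beta}w(q)|\le CR^{-2D}\,\mathrm{length}(\gamma).\tag{4.2}$$
Both estimates pass to right translates of $w$, and to averages of these with bounded weights.

*Step 2. The semisimple part.* Fix $q_0\in P_0$. The holonomy group $\Gamma$ at $q_0$ is dense in $G$, so $[\Gamma,\Gamma]$ is dense in $G'$. The function
$$\Delta(g)=\sup_{g'\in G}|w(q_0gg')-w(q_0g')|$$
is subadditive, and $\Delta(g)\le CR^D\,\mathrm{dist}(g,1)$.

Each $g\in[\Gamma,\Gamma]$ is the holonomy of a product of commutators of loops. Every $1$-form on $M_0$ integrates to zero along such a product. So (4.2) gives $\Delta(g)\le C_gR^{-2D}$. Lemma 4.2 with $\varepsilon=R^{-2D}$ then yields $\Delta\le CR^{-D}$ on all of $G'$.

As $G'$ is normal, $|w(qg)-w(q)|\le CR^{-D}$ for $g\in G'$ and $q$ in the fibre of $q_0$. By (4.2), this extends to all $q\in P_0$. The average of $w$ over $G'$ therefore has norm at least $1/2$.

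*Step 3. The central part.* Expand this average as $\sum_{\mathbf k\in\mathbb Z^a}w_{\mathbf k}$, according to the characters of $G/G'$. Since $\sum|\mathbf k|^2\|w_{\mathbf k}\|^2\le C\|w\|_{H^1}^2\le CR^2$, some $\mathbf k$ satisfies $\|w_{\mathbf k}\|\ge cR^{-a/2}\ge cR^{-D/2}$.

The function $|w_{\mathbf k}|$ is $G$-invariant, and by (4.2) its oscillation is $O(R^{-2D})$. So $|w_{\mathbf k}|\ge cR^{-D/2}$ everywhere. Use (4.1) on horizontal vectors and equivariance on vertical ones. In the basis of $\mathfrak z$ dual to the character lattice, we obtain, uniformly on $P_0$,
$$\frac{dw_{\mathbf k}}{w_{\mathbf k}}=i(\mathbf k\cdot\Theta+\sigma\alpha-\theta\cdot\omega)+O(R^{-3D/2}).\tag{4.3}$$

The left side and $\omega$ are closed. By linear independence, there are finitely many smooth test forms dual to $d\alpha,d\Theta_1,\dots,d\Theta_a$. Pairing the differential of (4.3) with them gives $|\mathbf k|+|\sigma|\le CR^{-3D/2}$. Hence $\mathbf k=\mathbf 0$, the function $w_{\mathbf 0}$ lives on $M_0$, and
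$$dw_{\mathbf 0}/w_{\mathbf 0}=-i\theta\cdot\omega+O(R^{-3D/2}).$$

Integrate this over $d$ loops that $\rho$ maps to the standard basis of $\mathbb Z^d$. The periods of the left side lie in $2\pi i\mathbb Z$, so $|\theta|\le CR^{-3D/2}<1/R$. We must then be in the case $\theta=0$, $\int v=0$. But now $|dw_{\mathbf 0}|\le CR^{-3D/2}|w_{\mathbf 0}|$, so $|\int w_{\mathbf 0}|\ge cR^{-D/2}$. This contradicts $|\int w_{\mathbf 0}|=|\int(w-v)|\le R^{-8D}$. $\square$

*Remark 4.3.* This is the only place where $G$ is assumed connected. For disconnected $G$, Theorem 1.2 fails when $P$ is disconnected, as happens if $P_0$ is a double cover lying between $M$ and $M_0$. If $P$ is connected and $G$ acts trivially on the centre of $\mathfrak g$, as the definition of the $F_j$ requires, the theorem still holds. One applies the proposition to the $G^\circ$-bundle $P_0\to P_0/G^\circ$.

### 4.2. The truncated evolution

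Put $T=R^{17D}$ and $\mathcal L_\theta=K_RU_T^\theta K_R$. Clearly $\|\mathcal L_\theta\|\le1$.

**Lemma 4.4.** *Let $R$ be large enough. If $\theta\in\mathbb T$ and $|\theta|\ge R^{-2}$, or if $\theta=0$ and $u\perp K_R1$, then $\|\mathcal L_\theta u\|\le(1-R^{-33D})\|u\|$.*

*Proof.* Let $\|u\|=1$, $w=K_Ru$ and $J=J_{R^2}$. Fix $\phi\in C_c^\infty(0,1)$ with $\|\phi\|_{L^2}=1$. The function $v(t)=\phi(t/T)U_tw$ solves
$$(\partial_t-X_\theta)v=T^{-1}\phi'(t/T)U_tw.$$
Apply Proposition 4.1, with $R^2$ in place of $R$, to the Fourier transform of $v$ in $t$ at each frequency $\sigma$. Plancherel's formula gives
$$\|w\|\le R^{16D}\Big(CT^{-1}\|w\|+\max_{0\le t\le T}\|(1-J)U_tw\|\Big).$$
So $\|(1-J)U_tw\|\ge\frac12R^{-16D}\|w\|$ for some $t\in[0,T]$. Since $J^2+(1-J)^2\le1$, it follows that $\|JU_tw\|\le1-\frac18R^{-32D}$.

For any unit vector $u'$,
$$\langle\mathcal L_\theta u,u'\rangle=\langle U_{T-t}JU_tw,K_Ru'\rangle+\langle U_{T-t}(1-J)U_tw,K_Ru'\rangle.$$
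The first term has modulus at most $1-\frac18R^{-32D}$. By Lemma 3.1 and (3.2), the second is $O(R^{D-2k}R^k)$. Take $k=34D$. $\square$

### 4.3. Twisted correlations

Put $m=51D$ and $c_t=c_t(\theta)=\langle U_t1,1\rangle=\int e^{i\theta\cdot S_t}d\nu$.

**Proposition 4.5.** *Let $s>0$, $N\ge1$ and $k=m(N+1)$. Let $t\ge\tau\ge1$, and let $f,g\in C^\infty(P_0)$ satisfy $\|f\|_{H^s}\le1$ and $\|g\|_{H^k}\le1$.*

1. *If $\theta\in\mathbb T$ and $|\theta|\ge\tau^{-2/m}$, then $|\langle U_tf,g\rangle|\le C\tau^{-N}$.*
2. *If $|\theta|\le1/\tau$, then $\big|c_\tau\langle U_tf,g\rangle-\langle U_tf,1\rangle\langle U_\tau1,g\rangle\big|\le C\tau^{-N}$.*

*Proof.* We may assume $\tau$ is large. Set $R=\tau^{1/m}$ and $n=\lfloor R^{34D}\rfloor-1$, so that $t-nT\ge T$. Define $f_0=U_{t-nT}f$ and $f_{j+1}=U_TJ_Rf_j$. Then $\|f_j\|\le\|f\|$ and
$$U_tf-f_n=\sum_{j=0}^{n-1}U_{(n-j)T}(1-J_R)f_j.$$

Each term of this sum, paired with $g$, is $O(R^{D/2-k})$. For $j\ge1$, apply Lemma 3.1 to $u=J_Rf_{j-1}$, noting that $e^{-\delta T}R^k$ is bounded. For $j=0$, apply it to $u=J_Qf$ with $Q=R^{k/s}$, and use $\|f-J_Qf\|\le CR^{-k}$. Since $nR^{D/2-k}\le\tau^{-N}$ and $J_R=K_R^2$, we obtain
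$$\langle U_tf,g\rangle=\big\langle\mathcal L_\theta^{\,n-1}K_RU_{t-nT}f,\;K_RU_{-T}g\big\rangle+O(\tau^{-N}).\tag{4.4}$$

In case (1), Lemma 4.4 gives $\|\mathcal L_\theta^{n-1}\|\le C\exp(-R^D)$, and we are done.

In case (2), $\|\mathcal L_\theta-\mathcal L_0\|\le C|\theta|T\le CR^{-34D}$. By Lemma 4.4, $\mathcal L_\theta$ has norm at most $1-\frac12R^{-33D}$ on a fixed hyperplane. Every $2$-plane has an orthonormal basis with one vector in that hyperplane. Hence
$$\|\mathcal L_\theta x_1\wedge\mathcal L_\theta x_2\|\le(1-\tfrac12R^{-33D})\|x_1\wedge x_2\|\qquad\text{for all }x_1,x_2.$$
It follows that, for vectors $x_i,y_j$ of norm $O(1)$,
$$\big|\det\big(\langle\mathcal L_\theta^{n-1}x_i,y_j\rangle\big)_{i,j=1,2}\big|\le C\exp(-R^D/2).$$
Take $x_1=K_RU_{t-nT}f$, $x_2=K_RU_{\tau-nT}1$, $y_1=K_RU_{-T}g$ and $y_2=K_RU_{-T}1$. Applying (4.4) to the four entries proves (2). $\square$

## 5. Decay of correlations

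### 5.1. The leading term

**Proposition 5.1.** *There are $\lambda\in C_c^\infty(\mathbb R^d)$ and sesquilinear forms $\Pi_\theta$, bounded on $H^s\times H^s$ and smooth in $\theta$ for every $s>0$, with the following properties.*

1. *$\lambda(\theta)=ib\cdot\theta-\frac12\Sigma\theta\cdot\theta+O(|\theta|^3)$, where $\Sigma=\lim t^{-1}\mathrm{Cov}(S_t)$ is positive definite. The form $\Pi_\theta$ vanishes outside a small ball around $0$ on which $\operatorname{Re}\lambda\le-c|\theta|^2$.*
2. *$\Pi_\theta(f,g)=\Pi_\theta(f^G,g^G)$ and $\Pi_0(f,g)=\int f\int\bar g$.*
3. *For $\theta\in\mathbb T$, $t\ge1$ and integers $L\ge2$,*
$$|\langle U_tf,g\rangle-e^{t\lambda(\theta)}\Pi_\theta(f,g)|\le Ct^{-L}\|f\|_{H^1}\|g\|_{H^{2m^2L}}.$$

*Proof. Step 1. Finite times.* Fix $\varepsilon_0\in(0,1]$ with $\varepsilon_0\sup|V|\le1/4$. On the complex ball $|\theta|\le\varepsilon_0/\tau$ we have $|e^{i\theta\cdot S_\tau}-1|\le1/2$, hence $|c_\tau|\ge1/2$. On this ball define
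$$\ell^+_\tau(f)=\frac{\langle U_\tau f,1\rangle}{c_\tau},\qquad\ell_\tau^-(g)=\frac{\langle U_\tau1,g\rangle}{c_\tau},\qquad\lambda^\tau=\frac{\partial_\tau c_\tau}{c_\tau}=\ell_\tau^+(i\theta\cdot V),$$
$$\Pi^\tau(f,g)=c_\tau e^{-\tau\lambda^\tau}\ell^+_\tau(f)\,\ell^-_\tau(g).$$
These are holomorphic in $\theta$, and $|\lambda^\tau|\le C|\theta|$. The functionals $\ell_\tau^\pm$ are uniformly bounded on $L^2$. So are $\partial_\tau\ell_\tau^\pm$, because $\partial_\tau\int U_\tau f=\int(i\theta\cdot V)U_\tau f$ and $\partial_\tau U_\tau1=U_\tau(i\theta\cdot V)$.

Now let $\theta$ be real and put $y(t)=\langle U_tf,1\rangle$. Proposition 4.5(2), with $g=-X_\theta1$, says that for every $N$
$$y'(t)=\lambda^\tau y(t)+O(\tau^{-N})\|f\|_{H^s},\qquad t\ge\tau.\tag{5.1}$$
At $t=\tau$, this means $\partial_\tau\ell_\tau^+(f)=O(\tau^{-N})\|f\|_{H^s}$. In particular $\partial_\tau\lambda^\tau=O(\tau^{-N})$.

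The time-reversed flow satisfies the same hypotheses, and its twisted group is $U_t^*$. So also $\partial_\tau\ell^-_\tau(g)=O(\tau^{-N})\|g\|_{H^s}$. Finally,
$$\partial_\tau\big(c_\tau e^{-\tau\lambda^\tau}\big)=-\tau(\partial_\tau\lambda^\tau)\,c_\tau e^{-\tau\lambda^\tau}.$$
Thus $\partial_\tau\lambda^\tau$ and $\partial_\tau\Pi^\tau$, the latter as a form on $H^s\times H^s$, are $O(\tau^{-N})$ on the real ball and $O(\tau)$ on the complex ball.

*Step 2. Passing to the limit.* Let $\chi$ be a smooth cutoff supported in $|\theta|<\varepsilon_0/2$ and equal to $1$ on $|\theta|\le\varepsilon_0/4$. By Cauchy's estimates, $\chi(\tau\theta)\partial_\tau\lambda^\tau$ and $\chi(\tau\theta)\partial_\tau\Pi^\tau$ are $O(\tau^{j+1})$ in $C^j(\mathbb R^d)$. They decay faster than any power of $\tau$ in $C^0$. By the inequality $\|\cdot\|_{C^j}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^{2j}}$, they do so in every $C^j$. Therefore
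$$\lambda=\chi\lambda^1+\int_1^\infty\chi(\tau\theta)\,\partial_\tau\lambda^\tau\,d\tau,\qquad\Pi=\chi\Pi^1+\int_1^\infty\chi(\tau\theta)\,\partial_\tau\Pi^\tau\,d\tau$$
are smooth in $\theta$. Moreover, for every $N$ and together with all $\theta$-derivatives,
$$\lambda-\lambda^\tau=O(\tau^{-N}),\qquad\Pi-\Pi^\tau=O(\tau^{-N})\qquad\text{on }|\theta|\le\varepsilon_0/(4\tau).\tag{5.2}$$
Property (2) holds for each $\Pi^\tau$, since $U_{\pm\tau}1$ is $G$-invariant. So it holds for $\Pi$.

*Step 3. The covariance.* The Taylor expansion of $\log c_\tau$ at $0$ begins with $i\tau b\cdot\theta-\frac12\mathrm{Var}(\theta\cdot S_\tau)$. By (5.2), $\lambda(0)=0$ and $\nabla\lambda(0)=ib$, and $\Sigma=-\lambda''(0)$ satisfies $\partial_\tau\mathrm{Cov}(S_\tau)=\Sigma+O(\tau^{-2})$. Hence $\mathrm{Cov}(S_\tau)=\tau\Sigma+O(1)$.

Suppose $\Sigma z\cdot z=0$ for some real $z\neq0$. Then $z\cdot(S_t-tb)$ is bounded in $L^2$, so $|c_t(\varepsilon z)|\ge1-C\varepsilon$ for all $t$. For a fixed small $\varepsilon>0$, this contradicts Proposition 4.5(1) as $t=\tau\to\infty$. So $\Sigma$ is positive definite. Multiplying $\Pi$ by a cutoff equal to $1$ near $0$, we obtain (1).

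*Step 4. The approximation.* We may assume that $t$ is large, and normalize $\|f\|_{H^1}=\|g\|_{H^{2m^2L}}=1$. If $|\theta|\ge t^{-2/m}$, both terms in (3) are $O(t^{-L})$, by Proposition 4.5(1) with $\tau=t$ and by property (1).

Otherwise take $\tau=t^{1/m}$ and $N=m(L+1)$. Then $|\theta|\le\tau^{-2}$, $t\tau^{-N}=t^{-L}$ and $m(N+1)\le2m^2L$. By (5.1) and (5.2), $y'=\lambda y+O(\tau^{-N})$ on $[\tau,t]$. Since $\operatorname{Re}\lambda\le0$,
$$y(t)=e^{(t-\tau)\lambda}y(\tau)+O(t^{-L}).$$
Proposition 4.5(2) now gives
$$\langle U_tf,g\rangle=y(t)\,\ell^-_\tau(g)+O(t^{-L})=e^{t\lambda}e^{\tau(\lambda^\tau-\lambda)}\Pi^\tau(f,g)+O(t^{-L}).$$
By (5.2), the right side is $e^{t\lambda}\Pi_\theta(f,g)+O(t^{-L})$. $\square$

### 5.2. Proof of Theorems 1.1 and 1.2

We have $\int f\circ\psi_{-t}\cdot g\,d\nu=\langle g\circ\psi_t,\bar f\rangle$, and the claimed bounds are symmetric in $f$ and $g$. So it suffices to expand $\langle f\circ\psi_t,g\rangle$ for $f,g\in C_c^\infty(P)$. We may assume $s\le1$. Write
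$$\langle f\circ\psi_t,g\rangle=I_t(f,g)+E_t(f,g),\qquad I_t=(2\pi)^{-d}\int e^{t\lambda(\theta)}A(\theta)\,d\theta,\qquad A(\theta)=\Pi_\theta(f_\theta,g_\theta).$$
By (2.1) and Proposition 5.1,
$$\|A\|_{C^j}\le C\|f^G\|_{B^{s,j}}\|g^G\|_{B^{s,j}},\qquad A(0)=\int_Pf\int_P\bar g.\tag{5.3}$$

*The main term.* Put $\varepsilon=t^{-1/2}$ and $\theta=\varepsilon z$. By Taylor's formula,
$$t^{d/2}I_t=(2\pi)^{-d}\int e^{ib\cdot z/\varepsilon}\,\Psi(\varepsilon,z)\,dz,\qquad\Psi(\varepsilon,z)=A(\varepsilon z)\exp\int_0^1(1-r)\,\lambda''(r\varepsilon z)(z,z)\,dr.$$
The function $\Psi$ is smooth on $[-1,1]\times\mathbb R^d$. By Proposition 5.1(1), its derivatives of order $j$ are bounded by $C\|A\|_{C^j}e^{-c|z|^2}$.

If $b\ne0$, integrating by parts $2N$ times in $z$ gives $t^{d/2}I_t=O(t^{-N}\|A\|_{C^{2N}})$.

If $b=0$, then $t^{d/2}I_t=\Phi(\varepsilon)$, where $\Phi=(2\pi)^{-d}\int\Psi\,dz$ satisfies $\|\Phi\|_{C^j}\le C\|A\|_{C^j}$. The function $\Phi$ is even, because $\Psi(-\varepsilon,-z)=\Psi(\varepsilon,z)$. Hence
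$$t^{d/2}I_t=\sum_{j=0}^{N-1}\frac{\Phi^{(2j)}(0)}{(2j)!}\,t^{-j}+O\big(t^{-N}\|A\|_{C^{2N}}\big),\qquad\Phi(0)=\frac{A(0)}{(2\pi)^{d/2}\sqrt{\det\Sigma}}.$$
This defines $\kappa$ and the $C_j$, and (5.3) gives their bounds. They involve only $f^G$, $g^G$ and the flow on $M_0$.

*The remainder.* By (2.1), (2.2) and Proposition 5.1(3),
$$|E_t(f,g)|\le Ct^{-L}\|f\|_{B^{1,0}}\|g\|_{B^{2m^2L,0}}.\tag{5.4}$$
This already proves the theorems with a constant $\vartheta$ depending on $d$. We remove that dependence using positivity.

Choose $\zeta\ge0$ in $C_c^\infty(P)$ whose translates $\zeta_{\mathbf n}$ sum to $1$. The norms of $B^{k,0}$ are translation invariant, and $|I_t|\le Ct^{-d/2}\|f\|_{B^{1,0}}\|g\|_{B^{1,0}}$. So (5.4) gives $\langle\zeta_{\mathbf n}\circ\psi_t,\zeta_{\mathbf n'}\rangle\le Ct^{-d/2}$, uniformly in $\mathbf n$ and $\mathbf n'$. By Sobolev embedding, $|f|\le\sum a_{\mathbf n}\zeta_{\mathbf n}$ with $a_{\mathbf n}\ge0$ and $\sum a_{\mathbf n}\le C\|f\|_{B^{D,0}}$. The same holds for $g$. Therefore
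$$|E_t(f,g)|\le Ct^{-d/2}\|f\|_{B^{D,0}}\|g\|_{B^{D,0}}.\tag{5.5}$$

Lift $J_Q$ to $P$ chart by chart. For $k\ge D$ we have
$$\|J_Qg\|_{B^{k,0}}\le CQ^k\|g\|_{B^{0,0}},\qquad\|(1-J_Q)g\|_{B^{D,0}}\le CQ^{D-k}\|g\|_{B^{k,0}}.$$
Take $Q=t^{1/(4m^2)}$ and $L=2N+d$, and recall that $\vartheta=5m^2$. Apply (5.4) to $J_Qg$ and (5.5) to $(1-J_Q)g$. This gives
$$|E_t(f,g)|\le C\big(t^{-L/2}+t^{-d/2}Q^{D-\vartheta N}\big)\|f\|_{B^{D,0}}\|g\|_{B^{\vartheta N,0}}\le Ct^{-N-d/2}\|f\|_{B^{\vartheta N,0}}\|g\|_{B^{\vartheta N,0}}.$$

This proves the expansions for $f,g\in C_c^\infty$. The general case follows by density, after truncating with $G$-invariant cutoffs and smoothing. $\square$
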